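\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\qs}{\mathsf q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\id}{id}
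\DeclareMathOperator{\im}{im}

\begin{document}

\title{On unification of colored annular $\mathfrak{sl}_2$ homology for all links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova, Hogancamp, Putyra and Wehrli proved that, for generic $q$, the Khovanov, Cooper--Krushkal and Jones--Wenzl models of colored quantum annular homology agree on the essential unknot. They conjectured the same for all knots. We prove that the three models agree on every framed colored annular link, over any ring, under an explicit condition on $q$, the colors and the winding numbers. If the components of color at least two have nonzero winding numbers, this condition is also necessary. The main tool is a dg cabling functor on the dg quantum horizontal trace, which we construct for every $q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The colored Jones polynomial has several categorifications. Khovanov \cite{Kh05} assembled a finite one from the homologies of cables. Cooper and Krushkal \cite{CK12} inserted into a single cable an infinite complex $P_n$ that lifts the Jones--Wenzl projector $p_n$. In $S^3$ these theories differ already on the $2$-colored unknot. They come closer in the quantum annular homology of Beliakova, Putyra and Wehrli \cite{BPW19}, where a cobordism in the thickened annulus is rescaled by a power of a parameter $q$ when it crosses a radial membrane. For generic $q$, Beliakova, Hogancamp, Putyra and Wehrli showed that both constructions assign to the essential unknot the image of $p_n$ \cite[Theorem 1]{BHPW23}, and conjectured that they agree on every knot.

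We prove this conjecture, for links as well as knots, and find the values of $q$ for which it holds. Fix a commutative ring $\kk$ and a unit $q\in\kk$. Let $\A$ be the quantum annular Bar-Natan category, with shifts and finite direct sums. Let $L$ be a framed oriented link in the thickened annulus, with components $K_1,\dots,K_r$ of winding numbers $w_1,\dots,w_r$ and colors $n_1,\dots,n_r$.

Given complexes $X_i$ over the Bar-Natan categories $\BN_{n_i}$, write $C(L;X_1,\dots,X_r)$ for the quantum annular complex of the cable of $L$ with $X_i$ inserted along $K_i$. Write $\TL_\lambda$ for the Temperley--Lieb category with circle value $\lambda+\lambda^{-1}$. Annuli between parallel copies of $K_i$ give an action of $\TL_{q^{w_i}}$ on the complexes of cables, which we construct on the chain level. The three models are the following.
\begin{itemize}
\item The Cooper--Krushkal complex is $C_{CK}(L)=C(L;P_{n_1},\dots,P_{n_r})$.
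\item The Khovanov complex $C_{Kh}(L)$ is obtained by substituting the cables of $L$ into Khovanov's bounded complexes $\V_{n_i}$ over $\TL_{q^{w_i}}$.
\item The Jones--Wenzl complex $C_{JW}(L)$ is the image of $p_{n_1}\otimes\dots\otimes p_{n_r}$ acting on the complex of the cable. It is defined when these projectors exist.
\end{itemize}
Their comparison is governed by the polynomial
\[
\Delta_n(\lambda)=\prod_{s=1}^{\lfloor n/2\rfloor}\bigl(1-\lambda^{2s}\bigr)\bigl(1-\lambda^{2(n+1-s)}\bigr).
\]

\begin{itheorem}\label{thm:main}
Suppose that $\Delta_{n_i}(q^{w_i})$ is invertible for every $i$. Then $p_{n_i}$ exists in $\TL_{q^{w_i}}$ for every $i$, and
\[
C_{CK}(L)\simeq C_{JW}(L)\simeq C_{Kh}(L)\quad\text{in }\Ch^-(\Kar\A).
\]
\end{itheorem}

A knot in $S^3$, presented as the closure of a $(1,1)$-tangle as in \cite{BHPW23}, has winding number one. So the theorem covers all knots in $S^3$. Over a field, $\Delta_n(\lambda)\neq0$ exactly when the order $\ell$ of $\lambda^2$ satisfies $\ell>n$ or $n=2\ell-1$. The second alternative is new even for the unknot. Our next result shows that no further alternatives exist.

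\begin{itheorem}\label{thm:converse}
Suppose that $w_i\neq0$ whenever $n_i\geq2$. If some $\Delta_{n_i}(q^{w_i})$ is not invertible, then $C_{CK}(L)$ is not homotopy equivalent to a bounded complex. Hence, for each such link, $C_{CK}(L)\simeq C_{Kh}(L)$ if and only if all $\Delta_{n_i}(q^{w_i})$ are invertible.
\end{itheorem}

A component of winding number zero and color at least two never satisfies the hypothesis of Theorem~\ref{thm:main}. The models do differ on every $2$-colored knot of winding number zero (Example~\ref{ex:zero}). We have not been able to extend Theorem~\ref{thm:converse} to all links with such a component.

\subsection{Cabling as a dg functor}
Both theorems rest on the following construction. Let $\T_\lambda$ be the $\lambda$-twisted version of the dg horizontal trace \cite{GHW22} of the Bar-Natan bicategory, and let $[X]$ denote the trace of a complex $X$.

\begin{itheorem}\label{thm:cabling}
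For every $\kk$ and $q$, a diagram of $L$ gives a dg functor $\Phi_L$ from $\T_{q^{w_1}}\otimes\dots\otimes\T_{q^{w_r}}$ to complexes of $\A$-modules, such that
\[
\Phi_L([X_1],\dots,[X_r])\simeq C(L;X_1,\dots,X_r)
\]
naturally in $X_i\in\Ch^-(\BN_{n_i})$.
\end{itheorem}

Theorems~\ref{thm:main} and~\ref{thm:cabling} establish the two cabling conjectures \cite[Conjectures 4 and 5]{BHPW23}; see Corollary~\ref{cor:conj}. The remaining conjecture of that paper is false as stated (Remark~\ref{rem:false}).

Temperley--Lieb actions on the \emph{homology} of cables appear in \cite{GLW18,BPW19}. At $q=1$, Hogancamp, Rose and Wedrich \cite{HRW22} organized them into a cabling functor. With this functor the finite models were compared in characteristic zero in \cite{HRW22,RvM25}, and tilting colors in positive characteristic are studied in \cite{QRSW26}. These comparisons do not involve the Cooper--Krushkal model. The use of dg traces for cabling was proposed in \cite{GHW22}. For Soergel bimodules, homotopy coherent sliding through a cabled crossing was established in \cite{LMRSW24,SW24}. We borrow from that setting the principle that higher homotopies are controlled by Hom complexes with cohomology in a single degree.

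To deduce Theorem~\ref{thm:main}, we show that $[P_n]$ is the localization of $n$ essential circles away from fewer circles. A loop encircling the strands is central in the dg trace, and when its eigenvalues are separated it splits this localization. This argument does not use \cite[Theorem 1]{BHPW23}. For Theorem~\ref{thm:converse}, we deform $q$ away from a root of unity and compute the torsion in the cone of a comparison map. Its generating series has a pole, which is impossible for a finite theory.

\subsection{Organization}
Section~\ref{sec:prelim} recalls foams and defines $\T_\lambda$. The cabling functor is constructed in Section~\ref{sec:cabling}. Section~\ref{sec:trace} computes the trace of $P_n$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:roots} proves Theorem~\ref{thm:converse}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the known results that we use.

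\subsection{Conventions}
Categories are $\kk$-linear and carry a quantum grading $|f|$, which functors preserve. The quantum shift is $\qs$, and graded ranks are recorded by a variable $z$. Differentials raise the cohomological degree. We write $D(\C)$ for the derived category of graded right dg modules over $\C$, and identify objects of $\C$ with representable modules. The symbol $\Hom$ denotes the full bigraded, derived, Hom complex. The homotopy category of $\Ch^-(\Kar\A)$ embeds fully faithfully in $D(\A)$, so it suffices to construct isomorphisms in $D(\A)$.

\subsection{The Bar-Natan bicategory}\label{ss:BN}
Let $\BN_{n,m}$ be the category of flat tangles with $m$ lower and $n$ upper endpoints, and dotted surfaces modulo Bar-Natan's relations, with two dots equal to zero \cite{BN05}. Put $\BN_n=\BN_{n,n}$. We use a strict model for the composition $\star$, and write $\sqcup$ for juxtaposition and $1_n$ for identity tangles. Shifts and finite direct sums are allowed in complexes.

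Every flat tangle is isomorphic to a sum of shifts of circle-free ones. If $a,b$ are circle-free and $n+m=2N$, then $\Hom(a,b)$ is free of graded rank
\begin{equation}\label{eq:rank}
z^N(z+z^{-1})^{c(a,b)},
\end{equation}
where $c(a,b)$ counts the circles formed by $a$ and the reflection of $b$. Thus the circle-free tangles, one from each isotopy class, form a nonnegatively graded category whose degree zero part is spanned by identities.

The \emph{width} of a tangle is the least number of strands through which it factors. The projector $P_n$ of \cite{CK12,Roz14} is a complex $\cdots\to P_n^{-2}\to P_n^{-1}\to 1_n$, defined over $\mathbb Z$. Its terms in negative degrees are finite sums of shifted circle-free tangles of width less than $n$, and the shifts tend to $+\infty$. It satisfies
\begin{equation}\label{eq:kills}
P_n\star a\simeq0\qquad(a\in\BN_{n,m},\ m<n).
\end{equation}
By duality, \eqref{eq:kills} says that $\Hom(b,P_n)$ is acyclic for all $b$ of width less than $n$. These properties determine $P_n$ up to homotopy.

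Khovanov's complex $\V_n$ over $\TL_\lambda$ has in degree $-k$ one copy of the object $n-2k$ for each set of $k$ disjoint pairs of adjacent points among $n$ points. The differential removes a pair and inserts a cup in its place, with the usual alternating signs. Its Euler characteristic is the polynomial in $S_1$ that expresses the character
\[
S_n(y)=y^n+y^{n-2}+\dots+y^{-n}.
\]

\subsection{Foams}
To control signs we use the bicategory $\mathbf{Foam}$ of $\mathfrak{gl}_2$ webs and Blanchet foams. We need two results.
\begin{enumerate}
\item[(F1)] (\cite{Bla10,ETW18}) The foam bracket assigns a bounded complex of webs to an oriented tangle diagram in a disk, and a chain map to an oriented dotted tangle cobordism. The homotopy class of this map depends only on the isotopy class of the cobordism relative to its boundary. The bracket respects composition and planar gluing. It sends crossingless diagrams, and dotted surfaces between them, to themselves.
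\item[(F2)] (\cite{BHPW19}) Erasing double edges and facets, and multiplying foams by suitable signs, defines a bifunctor $\mathcal E$ from $\mathbf{Foam}$ to the Bar-Natan bicategory. It is an equivalence on each morphism category. It takes the foam bracket to a complex isomorphic to the Khovanov bracket.
\end{enumerate}

We orient the strands of a cable alternately, the leftmost one following the component. Every tangle and surface in $\BN_{n,m}$ then inherits an orientation. Oriented surfaces satisfy Bar-Natan's relations in $\mathbf{Foam}$. By (F2) we can therefore identify $\BN_{n,m}$ with the corresponding category of webs, compatibly with $\star$. Neck cutting gives, in $\mathbf{Foam}$,
\begin{equation}\label{eq:kunneth}
\Hom(a_1\sqcup a_2,\ a_1'\sqcup a_2')\cong\Hom(a_1,a_1')\otimes\Hom(a_2,a_2').
\end{equation}

Fix a blackboard framed diagram of $L$ with a base point on each component. To define $C(L;X_1,\dots,X_r)$, insert $X_i$ into the cable at the $i$th base point, take the foam bracket, pass to the quantum horizontal trace, and apply $\mathcal E$. If one uses Bar-Natan's bracket throughout, as in \cite{BHPW23}, the only change is that $X_i$ is replaced by its image under an automorphism of $\BN_{n_i}$ that fixes objects and changes surfaces by signs. Such an automorphism preserves $P_{n_i}$ up to homotopy, by the characterization above. Hence both definitions of $C_{CK}(L)$ agree.

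\subsection{The dg quantum horizontal trace}\label{ss:trace}
Let $\sigma$ be an automorphism of a category $\C$ that fixes objects. Let $M(a,a')$ be a dg bimodule, contravariant in $a$ and covariant in $a'$. The twisted Hochschild complex $C(\C,M,\sigma)$ has $k$-simplices
\[
m\otimes f_1\otimes\dots\otimes f_k,\qquad f_j\colon a_j\to a_{j-1},\quad m\in M(a_0,a_k).
\]
The faces multiply neighbors, except for the last, which gives $\sigma(f_k)m\otimes f_1\otimes\dots\otimes f_{k-1}$. Put $\sigma_\lambda(f)=\lambda^{-|f|}f$, and let $\HH^\lambda(\C)$ be the cohomology of $C(\C,\Hom,\sigma_\lambda)$. The same definition applies to dg categories, with Koszul signs. We use three standard properties (see \cite{Kel98} and \cite[Section 4]{BPW19}).
\begin{enumerate}
\item[(H1)] $\HH^\lambda$ is unchanged by quasi-equivalences, and by adjoining shifts, finite sums and bounded complexes.
\item[(H2)] Functors related by a natural isomorphism of degree zero induce the same map.
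\item[(H3)] The class of the identity of a bounded complex is the alternating sum of the classes of the identities of its terms. A quantum shift multiplies such a class by the corresponding power of $\lambda$.
\end{enumerate}
The twist does not affect their proofs. Morita invariance holds with coefficients in any bimodule, and $\sigma_\lambda$ fixes morphisms of degree zero.

\begin{definition}
The dg category $\T_\lambda$ has an object $[X]$ for each flat tangle $X\in\BN_m$, $m\ge0$. For $Y\in\BN_n$,
\[
\Hom([X],[Y])=C(\BN_{n,m},M,\sigma_\lambda),\qquad M(a,a')=\Hom(a\star X,\ Y\star a').
\]
Composition is the shuffle map, followed by $\star$ on the $f_j$ and by \emph{stacking} on the coefficients:
\begin{equation}\label{eq:stack}
\alpha'\cdot\alpha=(\alpha'\star\id)\circ(\id\star\alpha).
\end{equation}
\end{definition}

This is the construction of \cite{GHW22} with the twist of \cite{BPW19}. The category $H^0\T_\lambda$ is the quantum horizontal trace with parameter $\lambda$. In particular $[a\star b]\cong[b\star a]$ in it, and $H^0\T_q$ generates $\A$. Taking $a=a'=1_n$ defines a strict functor $\BN_n\to\T_\lambda$. So a complex $X\in\Ch^-(\BN_n)$ has a trace $[X]\in D(\T_\lambda)$, obtained by totalization.

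Put $I_n=[1_n]$. Then $H^*\Hom(I_m,I_n)=\HH^\lambda(\BN_{n,m})$, and by (H1) we may compute this on circle-free tangles. It vanishes in negative quantum degrees. In quantum degree zero it is $\TL_\lambda(m,n)$, placed in cohomological degree zero. Thus $\TL_\lambda$ is quasi-equivalent to the subcategory of $\T_\lambda$ formed by the $I_n$ and the morphisms of quantum degree zero. Induction from this subcategory gives a functor
\[
D(\TL_\lambda)\longrightarrow D(\T_\lambda),\qquad n\longmapsto I_n.
\]
We denote a bounded complex over $\Kar\TL_\lambda$ and its image by the same letter. The Hom complex of two such complexes over $\TL_\lambda$ is the quantum degree zero part of their Hom complex over $\T_\lambda$.

Finally, let $\F$ be the quantum annular TQFT on $\A$ \cite{BPW19}, which is defined over $\mathbb Z[q^{\pm1}]$. It kills morphisms of positive degree between the $I_n$, and restricts on $\TL_q$ to the $U_q(\mathfrak{sl}_2)$ representation $n\mapsto V_1^{\otimes n}$. Its values carry a weight grading, recorded by $y$. An essential circle has graded rank $y+y^{-1}$, and a trivial circle has graded rank $z+z^{-1}$.

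\section{The cabling functor}\label{sec:cabling}

We build a dg category from the diagram of $L$. It acts strictly on the complexes of cables, and it is quasi-equivalent to a tensor product of dg traces.

\subsection{Sliding through a crossing}
Rotate a crossing $c$ so that both strands point upward. Let $\beta_{\mathbf m}$ be the bracket of its cable, with $\mathbf m=(m_1,m_2)$ strands at the lower left and lower right. For $a_i,a_i'\in\BN_{n_i,m_i}$ put
\[
M_c=\Hom\bigl((a_2\sqcup a_1)\star\beta_{\mathbf m},\ \beta_{\mathbf n}\star(a_1'\sqcup a_2')\bigr).
\]
Elements of these complexes can be stacked by \eqref{eq:stack}.

\begin{lemma}\label{lem:slide}
The complex $M_c$ has cohomology only in degree zero. There are isomorphisms
\[
H^0(M_c)\cong\Hom(a_1,a_1')\otimes\Hom(a_2,a_2')
\]
that are natural in the four tangles and take stacking to $\star$.
\end{lemma}

\begin{proof}
The cabled crossing lies on two disjoint bands. Sliding $a_1$ and $a_2$ down their bands is an isotopy of oriented tangles, and gives a homotopy equivalence
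\[
s_{\mathbf a}\colon(a_2\sqcup a_1)\star\beta_{\mathbf m}\longrightarrow\beta_{\mathbf n}\star(a_1\sqcup a_2).
\]
The complex $\beta_{\mathbf n}$ is invertible up to homotopy. By \eqref{eq:kunneth}, the map
\[
f_1\otimes f_2\longmapsto\bigl(\id\star(f_1\sqcup f_2)\bigr)\circ s_{\mathbf a}
\]
is therefore a quasi-isomorphism onto $M_c$.

Performing a dotted cobordism within a band before the slide is isotopic to performing it afterwards. Sliding $\mathbf b\star\mathbf a$ at once is isotopic to sliding first $\mathbf a$ and then $\mathbf b$. By (F1), $s_{\mathbf a}$ is natural up to homotopy and $s_{\mathbf b\star\mathbf a}\simeq s_{\mathbf b}\cdot s_{\mathbf a}$. The remaining claims follow from this and the interchange law.
\end{proof}

Let $M_c^{\le0}\subset M_c$ consist of the elements of negative cohomological degree and the cycles of degree zero. These subcomplexes are closed under stacking. They consist of projective $\kk$-modules, since $M_c$ is bounded, free, and exact in positive degrees. The projection $M_c^{\le0}\to H^0(M_c)$ is a quasi-isomorphism.

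\subsection{The dg category of a diagram}
Regard the diagram as a directed graph whose vertices are the crossings and the base points. We may assume that the vertices avoid the membrane and the edges are transverse to it. Let $\nu(e)$ be the signed number of times the edge $e$ crosses the membrane. The sum of $\nu(e)$ over the edges of $K_i$ is $w_i$.

An object of $\T_L$ is a tuple $\mathbf X=(X_1,\dots,X_r)$ of flat tangles $X_i\in\BN_{m_i}$. Let $\mathbf Y$ be another, with $Y_i\in\BN_{n_i}$. For an edge $e$ of $K_i$ put $\C_e=\BN_{n_i,m_i}$, and set
\[
\C=\bigotimes_e\C_e,\qquad\sigma=\bigotimes_e\sigma_{q^{\nu(e)}}.
\]
Attach a variable $a_e\in\C_e$ to the tail of $e$ and a variable $a_e'\in\C_e$ to its head. Each crossing then has four variables and each base point has two. Define a $\C$-bimodule and a complex by
\[
M=\bigotimes_cM_c^{\le0}\otimes\bigotimes_{i=1}^r\Hom(a\star X_i,\ Y_i\star a'),\qquad
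\T_L(\mathbf X,\mathbf Y)=C(\C,M,\sigma).
\]
Here $a$ and $a'$ are the variables at the $i$th base point. Composition is the shuffle map, followed by $\star$ on every edge and stacking at every vertex. As for $\T_\lambda$, this is strictly associative and unital.

\begin{lemma}\label{lem:glue}
There is a dg functor $F\colon\T_L\to\Ch^b(\A)$ with $F(\mathbf X)=C(L;\mathbf X)$.
\end{lemma}

\begin{proof}
Let $F$ vanish on simplices of positive dimension. A $0$-simplex has $a_e=a_e'$ for all $e$, and consists of one coefficient for each vertex. Each matrix entry of such a coefficient is a combination of foams in a cylinder over a disk around the vertex. Bend the tangles $a_e$ onto the side walls of the cylinder, at the places where the edges leave the disk. Join the walls by the product surfaces $e\times a_e$.

The result is a foam over the annulus, transverse to the membrane. Cutting it along the membrane gives a morphism in the quantum horizontal trace of $\mathbf{Foam}$, to which we apply $\mathcal E$. This is well defined because the foam relations are local. The bracket of the cable is the planar tensor product of the brackets at the vertices. So, with Koszul signs, gluing commutes with the internal differentials. It also takes stacking to composition.

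It remains to compare the two faces of a $1$-simplex. One places a surface $f_e$ at the tail of each edge $e$. The other places $q^{-\nu(e)|f_e|}f_e$ at its head. These agree in the quantum horizontal trace: moving $f_e$ along $e$ is an isotopy between passages through the membrane, and each passage contributes $q^{\mp|f_e|}$ according to its sign.
\end{proof}

Put $\lambda_i=q^{w_i}$. Let $\T_{\boldsymbol\lambda}$ be defined like $\T_L$, but with no crossings and with a single edge, of twist $\sigma_{\lambda_i}$, on the $i$th component. The shuffle map is associative and commutative. By the Eilenberg--Zilber theorem it is thus a quasi-equivalence $\bigotimes_i\T_{\lambda_i}\to\T_{\boldsymbol\lambda}$.

\begin{lemma}\label{lem:collapse}
There is a quasi-equivalence $\pi\colon\T_L\to\T_{\boldsymbol\lambda}$ that is the identity on objects.
\end{lemma}

\begin{proof}
First replace each $M_c^{\le0}$ by $H^0(M_c)$. By Lemma~\ref{lem:slide} this is a quasi-equivalence, after which every passage of a component through a crossing carries a copy of the bimodule $\Hom$.

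Now read a $k$-simplex along $K_i$, starting at the base point. It consists of the coefficient at the base point, followed by a composable string of morphisms: $k$ on each edge and one at each passage. Multiply each morphism $f$ of the string by $q^{\nu|f|}$, where $\nu$ is the sum of $\nu(e)$ over the edges that have already been completed. Keep the $k$ morphisms on the last edge, and compose all the others into the coefficient.

This commutes with the faces. For the last face, the rescaling cancels the twist on each edge but the last, where it leaves the total twist $\sigma_{\lambda_i}$. It commutes with composition because $\star$ is a bifunctor and degrees add. Finally, it is the diagonal of a multisimplicial map that contracts the bar resolution of a bimodule once for each discarded edge. By the Eilenberg--Zilber theorem it is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cabling}]
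Using the two-sided bar construction, define
\[
\Phi_L(\mathbf X)=\T_{\boldsymbol\lambda}(\pi(-),\mathbf X)\otimes^{\mathbf L}_{\T_L}F.
\]
This is a dg functor on $\T_{\boldsymbol\lambda}$, and hence on $\bigotimes_i\T_{\lambda_i}$. Derived tensor product extends it to modules. The extension is exact and preserves direct sums in each variable.

There is a strict functor $\bigotimes_i\BN_{n_i}\to\T_L$ that uses identity tangles on all edges and identity maps at all crossings. Its composite with $\pi$ is the trace, and its composite with $F$ is $C(L;-)$. Hence the quasi-isomorphisms
\[
\Phi_L(\mathbf X)\longleftarrow\T_L(-,\mathbf X)\otimes^{\mathbf L}_{\T_L}F\longrightarrow F(\mathbf X)
\]
are strictly natural in $X_i\in\BN_{n_i}$. Totalization extends them to bounded above complexes.
\end{proof}

\subsection{The finite models}
By construction, a flat tangle $a\in\TL_{\lambda_i}$ acts through the glued sliding maps, that is, through the cobordism $K_i\times a$. We can now define
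\[
C_{Kh}(L)=\Phi_L(\V_{n_1},\dots,\V_{n_r}),\qquad C_{JW}(L)=\Phi_L(\im p_{n_1},\dots,\im p_{n_r}).
\]
The first is a finite iterated cone of complexes of cables. The second is a summand of one such complex. Both are therefore represented by bounded complexes over $\Kar\A$.

\section{The quantum trace of $P_n$}\label{sec:trace}

Throughout this section $\lambda\in\kk$ is a unit. We construct a map $\V_n\to[P_n]$ in $D(\T_\lambda)$, and show that it is an isomorphism when $\Delta_n(\lambda)$ is invertible.

\subsection{The comparison map}
Let $\LL_n\subset D(\T_\lambda)$ be the smallest triangulated subcategory that contains $I_m$ for $m<n$ and is closed under direct sums and quantum shifts. Call $Y$ \emph{$n$-orthogonal} if $\Hom(I_m,Y)$ is acyclic for all $m<n$. Then $\Hom(Z,Y)$ is acyclic for all $Z\in\LL_n$. In particular, an $n$-orthogonal object of $\LL_n$ is zero.

\begin{lemma}\label{lem:P}
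The object $[P_n]$ is $n$-orthogonal, and the cone of $I_n\to[P_n]$ lies in $\LL_n$.
\end{lemma}

\begin{proof}
The complex $\Hom(I_m,[P_n])$ is a Hochschild complex with coefficients $\Hom(a,P_n\star a')$, where $a,a'\in\BN_{n,m}$. For $m<n$ these coefficients are acyclic by \eqref{eq:kills}.

The cone has an exhaustive filtration whose layers are sums of shifts of $[b]$, with $b$ of width less than $n$. Write $b\cong a\star a'$, where $a'\star a\in\BN_k$ and $k<n$. Then $[b]\cong[a'\star a]$. Removing circles and repeating, we find that $[b]$ is a sum of shifts of objects $I_m$ with $m<n$.
\end{proof}

The cone of the inclusion $I_n\to\V_n$ also lies in $\LL_n$. So the map $I_n\to[P_n]$ extends uniquely to $\V_n$, and we get a distinguished triangle
\begin{equation}\label{eq:triangle}
\V_n\xrightarrow{\ \psi_n\ }[P_n]\longrightarrow N_n\longrightarrow\V_n[1],\qquad N_n\in\LL_n.
\end{equation}
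The map $\psi_n$ is an isomorphism exactly when $\V_n$ is $n$-orthogonal. In quantum degree zero this always holds.

\begin{lemma}\label{lem:V}
Over $\TL_\lambda$, the complex $\Hom(m,\V_n)$ is acyclic for $m<n$. For $m=n$ its cohomology is $\kk$, spanned by the inclusion.
\end{lemma}

\begin{proof}
A basis element consists of a set $s$ of pairs and a circle-free tangle from $m$ to $n-2|s|$ points. Inserting a cup at each pair of $s$ gives a circle-free tangle $t$ from $m$ to $n$ points. Thus the basis consists of such tangles $t$, each with a subset $s$ of its cups joining adjacent upper endpoints. The differential fixes $t$ and removes an element of $s$. The summand belonging to $t$ is the augmented chain complex of a simplex, so it is acyclic unless $t$ has no cups. For $m\le n$ the only tangle without cups is $1_n$.
\end{proof}

\begin{example}\label{ex:zero}
Since $\Hom(I_0,I_0)\simeq\kk$, and $\Hom(I_1,N_2)=0$ by parity, we have $N_2\simeq\Hom(I_0,N_2)\otimes^{\mathbf L}I_0$. By \eqref{eq:triangle} and Lemma~\ref{lem:V}, the cohomology of $\Hom(I_0,N_2)$ is a shift of the part of $\HH^\lambda(\kk[x]/(x^2))$ of positive quantum degree. For $\lambda=1$ and $\kk\ne0$ this is nonzero in infinitely many cohomological degrees. For a knot $K$, the object $\Phi_K(I_0)$ is the empty curve. Hence $C_{CK}(K)$ is not equivalent to a bounded complex when $K$ has color two and winding number zero.
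\end{example}

\subsection{The encircling loop}
Let $J_n$ be the bracket of the braid in which an $(n+1)$st strand goes once around the first $n$. Closing the last strand gives the bracket $E_n$ of $n$ strands encircled by a loop. Let $\ell_n\in\TL_\lambda(n,n)$ be the class of its identity. By (H3), $\ell_n$ is the Kauffman bracket of this tangle with the usual writhe normalization.

It is classical that, modulo tangles of width less than $n$,
\begin{equation}\label{eq:eigen}
\ell_n\equiv c_n\id,\qquad c_n=u\,(\lambda^{n+1}+\lambda^{-n-1});
\end{equation}
see for instance \cite[Appendix A]{RS14}. The unit $u$ comes from the normalization and depends only on the parity of $n$. The point of the next lemma is that the loop remains central in all degrees of the dg trace.

\begin{lemma}\label{lem:central}
For every $h\in H^*\Hom(I_m,I_n)$ we have $\ell_n\circ h=h\circ\ell_m$.
\end{lemma}

\begin{proof}
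We may assume that $m\equiv n\pmod2$. By (H1) we may replace the categories $\BN_{n,m}$ by their categories of bounded complexes. The shuffle product with the identity of $E_n$ is the map induced by the functor $E_n\star-$. Hence the two sides of the equality are the images of $h$ under the functors $a\mapsto E_n\star a$ and $a\mapsto a\star E_m$.

These functors are obtained by closing the last strand in
\[
G_1(a)=J_n\star(a\sqcup1_1),\qquad G_2(a)=(a\sqcup1_1)\star J_m.
\]
It suffices to show that $G_1$ and $G_2$ induce the same map on $\HH^\lambda$. Let $\mathcal D$ be the full dg subcategory on their values. As in Lemma~\ref{lem:slide}, sliding gives homotopy equivalences $G_2(a)\to G_1(a)$ that are natural up to homotopy. Since $J_n$ is invertible, all Hom complexes of $\mathcal D$ have cohomology only in degree zero. Truncation therefore gives quasi-equivalences
\[
H^0\mathcal D\longleftarrow\mathcal D^{\le0}\longrightarrow\mathcal D.
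\]
Both functors factor through $\mathcal D^{\le0}$, and they become isomorphic in $H^0\mathcal D$. Now apply (H1) and (H2).
\end{proof}

\begin{proposition}\label{prop:unknot}
If $\Delta_n(\lambda)$ is invertible, then $p_n$ exists in $\TL_\lambda$ and $\V_n\simeq\im p_n\simeq[P_n]$ in $D(\T_\lambda)$.
\end{proposition}

\begin{proof}
All indices in this proof are nonnegative and have the parity of $n$. First,
\begin{equation}\label{eq:annihilate}
\prod_{k\le m}(\ell_m-c_k)=0.
\end{equation}
Indeed, by \eqref{eq:eigen} the element $\ell_m-c_m$ is a sum of morphisms factoring through $m-2$ strands, and is zero if $m\le1$. The other factors annihilate these morphisms, by Lemma~\ref{lem:central} and induction.

Next,
\[
c_n-c_{n-2s}=u\lambda^{-n-1}\bigl(1-\lambda^{2s}\bigr)\bigl(1-\lambda^{2(n+1-s)}\bigr)
\]
is invertible for $1\le s\le n/2$. So we can define
\[
p=\prod_{k<n}\frac{\ell_n-c_k}{c_n-c_k}.
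\]
By Lemma~\ref{lem:central} and \eqref{eq:annihilate}, for $m<n$ the element $p$ annihilates all of $H^*\Hom(I_m,I_n)$ and $H^*\Hom(I_n,I_m)$. By \eqref{eq:eigen}, $1-p$ is a sum of morphisms factoring through $n-2$ strands. Thus $p$ is the Jones--Wenzl projector $p_n$, its image is $n$-orthogonal, and $\im(1-p_n)$ is a summand of a finite sum of copies of $I_{n-2}$.

Now work over $\Kar\TL_\lambda$. The maps $n\to\V_n$ and $n\to\im p_n$ have cones built from summands of objects $m<n$. By Lemma~\ref{lem:V}, both targets are right orthogonal to these objects. Each map therefore factors uniquely through the other, and $\V_n\simeq\im p_n$. It follows that $\V_n$ is $n$-orthogonal in $D(\T_\lambda)$, so $\psi_n$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:unknot} with $\lambda=q^{w_i}$ in the $i$th variable of $\Phi_L$. By Theorem~\ref{thm:cabling}, $\Phi_L([P_{n_1}],\dots,[P_{n_r}])\simeq C_{CK}(L)$.
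\end{proof}

\subsection{The cabling conjectures}
The following statement contains \cite[Conjectures 4 and 5]{BHPW23}, with one adjustment. An input complex may involve infinitely many colors, so we allow the values in (1) to be unbounded.

\begin{corollary}\label{cor:conj}
Let the framed oriented knot $K$ be the closure of a $(1,1)$-tangle.
\begin{enumerate}
\item There is a dg functor $\Ch^-(\Kar(\TL_q)^\oplus)\to\Ch(\kk\text{-}\mathrm{mod})$ that sends $n$ to the quantum annular complex of the $n$-cable, and $\V_n$ to $\F C_{Kh}(K)$, up to quasi-isomorphism.
\item The functor $X\mapsto\F C(K;X)$ factors through the dg quantum horizontal trace.
\item Suppose that $1-q^d$ is invertible for all $d>0$. Then the functor in (1) depends only on $K$, up to quasi-isomorphism, and sends $\im p_n$ to $\F C(K;P_n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), use $\F\Phi_K$, computing derived tensor products with bar resolutions. The last claim of (3) is Theorem~\ref{thm:main}. Under the assumption of (3), every object $M$ of $\Kar(\TL_q)^\oplus$ is naturally $\bigoplus_k\Hom(\im p_k,M)\otimes\im p_k$. So the functor is determined by the complexes $\F C(K;P_k)$, which are invariants of $K$ by \cite{CK12}.
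\end{proof}

\begin{remark}\label{rem:false}
For generic $q$, \cite[Conjecture 2 and Theorem 3]{BHPW23} would give $[X]\simeq\bigoplus_\varepsilon[X\star P_\varepsilon]$ over $\A$, where $P_\varepsilon$ are the primitive categorified idempotents. This fails on three strands. Let $B_1,B_2$ be the cup-cap tangles, and take $X=B_2$ and $\varepsilon=(1,-1,1)$. Then $P_\varepsilon\simeq(\cdots\to\qs^3B_1\to\qs B_1)$, with differentials given by dots. The closure of $B_2\star B_1$ is one essential circle, on which dots vanish. So $[X\star P_\varepsilon]$ has zero differential and is nonzero in every nonpositive degree. It cannot be a summand of $[X]$, which lies in degree zero.
\end{remark}

\section{The Cooper--Krushkal model at roots of unity}\label{sec:roots}

The Euler characteristic does not distinguish our models. To prove Theorem~\ref{thm:converse} we use a secondary invariant, which counts torsion as $q$ approaches a root of unity.

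\subsection{Torsion Euler characteristic}
Fix a root of unity $\zeta\in\mathbb C$. We work over the discrete valuation ring $\OO=\mathbb C[q]_{(q-\zeta)}$, with valuation $v$. Until Subsection~\ref{ss:proof}, let $\lambda=q^w$ with $w\ne0$. Put
\[
g_e=v(1-\lambda^e)\,\frac{z^e}{1-z^e}\qquad(e\ge1).
\]

Call a graded complex $Z$ of $\OO$-modules \emph{small} if its total cohomology is finitely generated in each quantum degree and vanishes in all sufficiently negative quantum degrees. Let $\chi(Z)$ be its graded Euler characteristic, a Laurent series in $z$, with coefficients in $\mathbb Z[y^{\pm1}]$ if $Z$ has a weight grading. If the cohomology is torsion, define $\tau(Z)$ in the same way, with lengths in place of ranks.

Both invariants are additive in triangles. If $U$ and $Z$ are small and $U$ is torsion, then
\begin{equation}\label{eq:product}
\tau(U\otimes^{\mathbf L}Z)=\tau(U)\chi(Z),
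\end{equation}
as one sees by reducing to $U=\OO/(q-\zeta)$.

\begin{lemma}\label{lem:necklace}
Let $\C$ be a nonnegatively graded category with finitely many objects, Hom modules free of finite rank, and degree zero part spanned by identities. Let $h(z)$ be the matrix of graded ranks, and write $\det h=\prod_{e\ge1}(1-z^e)^{\mu_e}$. Then the part of $\HH^\lambda(\C)$ of positive quantum degree is small and torsion, and its invariant $\tau$ equals $-\sum_e\mu_eg_e$.
\end{lemma}

\begin{proof}
Choose homogeneous bases of the morphisms of positive degree. Let $W_k$ be the span of the cyclically composable words of length $k\geq1$ in these bases. In positive quantum degrees, the Hochschild complex normalized relative to the identities has $W_{k+1}\oplus W_k$ in degree $-k$. The two summands correspond to coefficients of positive degree and to identity coefficients.

Filter by word length; this is a finite filtration in each quantum degree. The $k$th layer is $1-t\colon W_k\to W_k$, with target in degree $1-k$, where
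\[
t(f_1\otimes\dots\otimes f_k)=(-1)^{k-1}\sigma_\lambda(f_k)\otimes f_1\otimes\dots\otimes f_{k-1}.
\]
Each rotation orbit of words is represented by a power $\omega^j$ of a primitive cyclic word $\omega$. Let $\omega$ have length $p$ and degree $e$. On the span of this orbit, $1-t$ is injective with cokernel
\[
\OO\big/\bigl(1-(-1)^{p(pj-1)}\lambda^{-e}\bigr),
\]
in quantum degree $je$ and cohomological degree $1-pj$. This proves the first claim.

Now sum over $j\ge1$. If $p$ is even, $\omega$ contributes $-g_e$ to $\tau$. If $p$ is odd, it contributes
\[
v(1-\lambda^e)\frac{z^e}{1-z^{2e}}-v(1+\lambda^e)\frac{z^{2e}}{1-z^{2e}}=g_e-g_{2e}.
\]
On the other hand, expanding $\log\det h=\operatorname{tr}\log h$ in closed words gives
\[
\det h=\prod_\omega\bigl(1-(-1)^pz^e\bigr).
\]
The factor of $\omega$ is $1-z^e$ for even $p$, and $(1-z^{2e})/(1-z^e)$ for odd $p$. In both cases it matches the contribution to $\tau$.
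\end{proof}

\subsection{The cone of the comparison map}

\begin{lemma}\label{lem:values}
For $m<n$ the complex $\Hom(I_m,N_n)$ is small and torsion. For $1\le s\le n/2$,
\[
\tau\bigl(\Hom(\V_{n-2s},N_n)\bigr)=g_{2(n+1-s)}-g_{2s}.
\]
Moreover, $\chi(\Hom(\V_m,\V_k))=\delta_{mk}$ for all $m,k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:necklace}, the positive degree part of $\Hom(I_m,I_k)$ is small and torsion. Its degree zero part has rank equal to the multiplicity of $S_0$ in $S_1^{m+k}$. Hence $\chi(\Hom(\V_m,\V_k))$ is the multiplicity of $S_0$ in $S_mS_k$, which is $\delta_{mk}$.

For $m<n$, Lemma~\ref{lem:P} and \eqref{eq:triangle} give $\Hom(I_m,N_n)\simeq\Hom(I_m,\V_n)[1]$, and likewise with $\V_m$ in place of $I_m$. The degree zero part is acyclic by Lemma~\ref{lem:V}. This proves the first claim.

The graded category $\BN_{k,m}$ depends only on $k+m$. Define a linear map $\Lambda$ on the even polynomials in $S_1$ by letting $\Lambda(S_1^{2N})$ be $\tau$ of the positive degree part of $\HH^\lambda(\BN_{2N,0})$. By additivity,
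\[
\tau\bigl(\Hom(\V_{n-2s},N_n)\bigr)=-\Lambda(S_{n-2s}S_n).
\]

Write $S_1^{2N}=\sum_jd_{N,j}S_{2j}$. The meander determinant formula (\cite{DGG97}; see also \cite[Section 4]{RS14}) states that
\[
\det\Bigl((z+z^{-1})^{c(a,b)}\Bigr)_{a,b}=\prod_{j=1}^N\left(\frac{z^{j+1}-z^{-j-1}}{z^j-z^{-j}}\right)^{d_{N,j}},
\]
where $a,b$ run over the crossingless matchings of $2N$ points. The determinant of the matrix \eqref{eq:rank} differs from this by a power of $z$ and has constant term one. It therefore equals $\prod_{j\ge1}\bigl((1-z^{2j+2})/(1-z^{2j})\bigr)^{d_{N,j}}$.

Lemma~\ref{lem:necklace} now gives $\Lambda(S_1^{2N})=\sum_{j\ge1}d_{N,j}(g_{2j}-g_{2j+2})$ for all $N$. Thus $\Lambda(S_{2j})=g_{2j}-g_{2j+2}$ for $j\ge1$. Since $S_{n-2s}S_n=\sum_{j=s}^{n-s}S_{2j}$, the sum telescopes to the stated value.
\end{proof}

\begin{lemma}\label{lem:devissage}
Let $\Psi$ be an exact $\OO$-linear functor from $D(\T_\lambda)$ to graded complexes of $\OO$-modules, given by a derived tensor product. Suppose that $\Psi(I_m)$ is small for $m<n$. Then $\Psi(N_n)$ is small and torsion, and
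\[
\tau(\Psi N_n)=\sum_{s=1}^{\lfloor n/2\rfloor}\bigl(g_{2(n+1-s)}-g_{2s}\bigr)\,\chi(\Psi\V_{n-2s}).
\]
\end{lemma}

\begin{proof}
We construct objects $Y_0=N_n,Y_1,\dots$ of $\LL_n$ such that $\Hom(I_m,Y_i)$ is small and torsion for $m<n$. If $Y_i=0$, we stop. Otherwise let $(j_i,k_i)$ be the lexicographically least pair with $k_i<n$ such that $\Hom(I_{k_i},Y_i)$ has cohomology in quantum degree $j_i$. Let $U_i$ be the part of $\Hom(\V_{k_i},Y_i)$ of quantum degree $j_i$. By minimality, it is quasi-isomorphic to the same part of $\Hom(I_{k_i},Y_i)$. Let $Y_{i+1}$ be the cone of the evaluation map
\[
U_i\otimes^{\mathbf L}\V_{k_i}\longrightarrow Y_i.
\]

The complex $\Hom(I_m,\V_{k_i})$ has no cohomology in negative quantum degrees. By Lemma~\ref{lem:V}, its degree zero part is acyclic for $m<k_i$ and is $\OO$ for $m=k_i$. So the pairs $(j_i,k_i)$ strictly increase, and $j_i\to\infty$ unless the process stops. The homotopy colimit of the $Y_i$ is then an $n$-orthogonal object of $\LL_n$, and hence is zero.

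In any fixed quantum degree, only finitely many of the complexes $U_i\otimes^{\mathbf L}\Psi\V_{k_i}$ have cohomology. In that degree $\Psi(Y_i)$ is thus acyclic for large $i$. It follows that $\Psi(N_n)$ is small and torsion, and \eqref{eq:product} gives
\[
\tau(\Psi N_n)=\sum_i\tau(U_i)\,\chi(\Psi\V_{k_i}).
\]
Apply this also to the functor $\Hom(\V_m,-)$. By the last claim of Lemma~\ref{lem:values}, we get $\sum_{k_i=m}\tau(U_i)=\tau(\Hom(\V_m,N_n))$. This vanishes unless $m\equiv n\pmod2$, and otherwise it is given by Lemma~\ref{lem:values}.
\end{proof}

\subsection{The pole}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Suppose that some $\Delta_{n_i}(q^{w_i})$ is not invertible, but $C_{CK}(L)$ is homotopy equivalent to a bounded complex. Pass to the residue field of a maximal ideal containing this element. There $\F C_{CK}(L)$ has finite-dimensional cohomology, and $q$ is a root of unity because $w_i\ne0$.

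Let $\zeta\in\mathbb C$ have the same order as $q$. Then $\Delta_{n_i}(\zeta^{w_i})=0$, and the residue field receives a homomorphism from $\mathbb Z[\zeta]$ sending $\zeta$ to $q$. The complex $\F C_{CK}(L)$ over $\mathbb Z[\zeta]$ is free of finite rank in each cohomological degree. Ranks of matrices cannot increase under specialization. Hence its cohomology over $\mathbb C$, at $q=\zeta$, is also finite-dimensional.

Now work over $\OO$. In each quantum degree $\F C_{CK}(L)$ is a finite complex of free modules of finite rank. By Nakayama's lemma it is acyclic in all but finitely many quantum degrees. The same is true of $\F C_{Kh}(L)$, and therefore of the cone $Z$ of
\[
\F\Phi_L(\psi_{n_1},\dots,\psi_{n_r})\colon\F C_{Kh}(L)\longrightarrow\F C_{CK}(L).
\]
We will show that $Z$ is torsion and that $\tau(Z)$ is not a Laurent polynomial in $z$. This is a contradiction.

Changing one variable at a time expresses $Z$ as an iterated extension of the complexes
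\[
\F\Phi_L([P_{n_1}],\dots,[P_{n_{i-1}}],N_{n_i},\V_{n_{i+1}},\dots,\V_{n_r}).
\]
If $n_i\le1$, then $N_{n_i}=0$. Otherwise $w_i\ne0$, and Lemma~\ref{lem:devissage} applies in the $i$th variable. Its smallness hypothesis holds by Theorem~\ref{thm:cabling}, since the shifts in each $P_n$ tend to $+\infty$. The lemma also shows that replacing $[P_n]$ by $\V_n$ in another variable does not change $\chi$. We conclude that $Z$ is torsion and
\begin{equation}\label{eq:tauZ}
\tau(Z)=\sum_i\sum_{s=1}^{\lfloor n_i/2\rfloor}\bigl(g^{(i)}_{2(n_i+1-s)}-g^{(i)}_{2s}\bigr)\,Q_{i,s}(z,y).
\end{equation}
Here $g^{(i)}$ is formed with $\lambda=q^{w_i}$. The Laurent polynomial $Q_{i,s}$ is the Euler characteristic of $\F C_{Kh}(L)$ with the color $n_i$ lowered to $n_i-2s$.

At $z=1$, both crossings expand as the identity minus the cup-cap, which acts on $V_1^{\otimes2}$ as the flip. So the Euler characteristic of an uncolored annular link at $z=1$ is unchanged by crossing changes. It can thus be computed on a disjoint union of trivial circles and closures of cyclic braids. Each component of winding number $w$ contributes the factor $y^w+y^{-w}$. Therefore
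\[
Q_{i,s}(1,y)=S_{n_i-2s}(y^{w_i})\prod_{i'\ne i}S_{n_{i'}}(y^{w_{i'}}).
\]
This has degree $\sum_{i'}n_{i'}|w_{i'}|-2s|w_i|$ in $y$, and its leading coefficient is positive.

Put $\epsilon_{i,j}=v(1-q^{2jw_i})$. This is $1$ if $\zeta^{2jw_i}=1$, and $0$ otherwise. From \eqref{eq:tauZ} we obtain
\begin{equation}\label{eq:residue}
\lim_{z\to1}(1-z^2)\,\tau(Z)=\sum_{i,s}\rho_{i,s}\,Q_{i,s}(1,y),\qquad
\rho_{i,s}=\frac{\epsilon_{i,n_i+1-s}}{n_i+1-s}-\frac{\epsilon_{i,s}}{s}.
\end{equation}
Since $s<n_i+1-s$, the number $\rho_{i,s}$ is nonzero exactly when the $s$th factor of $\Delta_{n_i}(\zeta^{w_i})$ vanishes. It is negative exactly when $\zeta^{2s|w_i|}=1$.

By assumption some $\rho_{i,s}$ is nonzero. Among the nonzero ones, consider those for which $s|w_i|$ is least. They all have the same sign, since the sign depends only on $s|w_i|$. They are precisely the terms of highest degree in $y$ in \eqref{eq:residue}. So the limit is nonzero, and $\tau(Z)$ has a pole at $z=1$. This is the required contradiction.

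The last sentence of the theorem follows from Theorem~\ref{thm:main}, because $C_{Kh}(L)$ is bounded.
\end{proof}

\end{document}
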